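\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\title{Trend to equilibrium for a weakly selfconsistent Vlasov-Fokker-Planck equation, without a twisted metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\maketitle

\begin{abstract}
Bolley, Guillin and Malrieu proved exponential convergence in Wasserstein distance for a Vlasov-Fokker-Planck equation with nonlinear friction and weak interaction. We give a short proof, with explicit constants, which uses only the mechanical energy. It rests on the fact that the energy of a harmonic oscillator is on average half kinetic. The same estimate yields their time-uniform propagation of chaos and their transportation inequality for the particle system.
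\end{abstract}

\section*{Introduction and main results}

This note deals with the Vlasov-Fokker-Planck equation
\begin{equation}\label{eq:vfp}
\partial_t f_t+v\cdot\nabla_x f_t-C*\rho[f_t](x)\cdot\nabla_v f_t
=\Delta_v f_t+\nabla_v\cdot\big((A(v)+B(x))f_t\big),\qquad x,v\in\rr^d.
\end{equation}
The unknown $f_t$ is a probability distribution of positions and velocities, and $\rho[f_t]$ is its marginal in $x$. The fields $A$, $B$ and $C$ describe friction, confinement and interaction. In probabilistic terms, $f_t$ is the law at time $t$ of the solution to
\begin{equation}\label{eq:sde}
\begin{cases}
dX_t=V_t\,dt,\\
dV_t=-\big(A(V_t)+B(X_t)+C*\rho[f_t](X_t)\big)\,dt+\sqrt2\,dW_t,
\end{cases}
\end{equation}
where $W$ is a Brownian motion in $\rr^d$.

\medskip

Friction acts only on the velocity, so two solutions of \eqref{eq:sde} driven by the same noise need not get closer at every instant. Bolley, Guillin and Malrieu \cite{BGM}, inspired by Talay \cite{Talay} and Villani \cite{Vhypo}, overcame this by building a twisted metric $a|x|^2+2\,x\cdot v+b|v|^2$ in which they do. For linear friction, this device was refined in \cite{Baudoin,DRD,Monmarche} and combined with reflection couplings in \cite{EGZ,GLM,Schuh} to reach nonconvex potentials. In \cite{HKMR}, dissipativity for such a metric at large distances is taken as a hypothesis. Our purpose is to show that the results of \cite{BGM} are obtained more easily without it.

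\medskip

\noindent{\bf Assumption $(\cA)$.} There are constants $\alpha,\alpha',\beta>0$ and $\gamma,\delta\geq0$ such that
$$
|A(v)-A(w)|\leq\alpha|v-w|,\qquad (v-w)\cdot(A(v)-A(w))\geq\alpha'|v-w|^2\qquad(v,w\in\rr^d),
$$
the map $C$ is $\gamma$-Lipschitz, and $B(x)=\beta x+D(x)$ with a $\delta$-Lipschitz map $D$.

\medskip

This is the setting of \cite{BGM}, except that $C$ need not be odd. Note that $\alpha'\leq\alpha$.

We write $\cP_2$ for the probability measures on $\rr^{2d}$ with finite second moment. In any dimension, the Wasserstein distance is defined by $\cW(\mu,\nu)^2=\inf\ee|Z-\bar Z|^2$, where $Z$ and $\bar Z$ have laws $\mu$ and $\nu$. Like \cite{BGM}, we rely on two classical facts. First, $(\cP_2,\cW)$ is complete \cite[Chapter 6]{Vot}. Second, the equations are well posed because their coefficients are Lipschitz (see \cite{Meleard,Sznitman}): for any square-integrable initial value independent of $W$, \eqref{eq:sde} has a unique strong solution, and its laws form the unique solution of \eqref{eq:vfp} in $C([0,\infty[,\cP_2)$ with the given datum $f_0$. Solutions are always understood in this class.

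The main result is \cite[Theorem 1]{BGM}, in the following explicit form.

\begin{thm}\label{th:main}
Assume $(\cA)$ and
\begin{equation}\label{eq:small}
\eta:=\delta+\sqrt2\,\gamma\ \leq\ \eta_0:=\frac{\alpha'\beta}{4(\sqrt\beta+\pi\alpha)},
\end{equation}
which holds as soon as $\gamma,\delta<\eta_0/(1+\sqrt2)$. Let $\lambda=\eta_0^2/(\alpha'\beta)$. There is a constant $M$, depending only on $\alpha,\alpha',\beta$, such that any two solutions of \eqref{eq:vfp} satisfy
\begin{equation}\label{eq:contr}
\cW(f_t,\bar f_t)\leq Me^{-\lambda t}\,\cW(f_0,\bar f_0),\qquad t\geq0.
\end{equation}
There is exactly one stationary solution $\mu_\infty\in\cP_2$, and every solution satisfies
$$
\cW(f_t,\mu_\infty)\leq Me^{-\lambda t}\,\cW(f_0,\mu_\infty),\qquad t\geq 0.
$$
\end{thm}

The range \eqref{eq:small} is optimal up to a universal factor (Remark~\ref{rem:opt}). The numerical values given in \cite{BGM} for $\alpha=\alpha'=\beta=1$ are recovered, and improved, in Remark~\ref{rem:num}.

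\medskip

Here is the idea. The difference of two solutions driven by the same noise is a perturbed harmonic oscillator. Over half a period, the energy of a free oscillator is on average half kinetic, and friction dissipates kinetic energy. So a fixed fraction of the whole energy is lost in each half period.

From \cite{BGM} we keep the coupling and the final fixed point argument. The body of their proof disappears: there is no quadratic form to find, no system of inequalities to solve for its parameters, and no symmetrization of the interaction terms. Deducing the decay of a damped motion from an observation of the undamped one is a classical method in control theory, which we borrow from Haraux \cite{Haraux}. Dissipation over a time interval has also been used for linear kinetic equations in $L^2$, see \cite{AAMN,CLW,DHHM}. We have not seen this method applied to couplings of \eqref{eq:sde}.

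\bigskip

The two other theorems of \cite{BGM} concern the \emph{particle approximation}
\begin{equation}\label{eq:sys}
\begin{cases}
dX^i_t=V^i_t\,dt,\\
\displaystyle dV^i_t=-\Big(A(V^i_t)+B(X^i_t)+\frac1N\sum_{j=1}^NC(X^i_t-X^j_t)\Big)dt+\sqrt2\,dW^i_t,\qquad 1\leq i\leq N.
\end{cases}
\end{equation}
The Brownian motions $W^i$ and the initial values $(X^i_0,V^i_0)$ are all independent, and the latter have law $f_0\in\cP_2$. Let $(\bar X^i,\bar V^i)$ solve \eqref{eq:sde} with the noise and the initial value of particle $i$. These $N$ processes are independent, with law $f_t$ at time $t$.

\begin{thm}[Time-uniform propagation of chaos]\label{th:chaos}
Assume $(\cA)$ and \eqref{eq:small}. There is a constant $M_1$, depending only on the coefficients and on the second moment of $f_0$, such that
$$
\sup_{t\geq0}\ \ee\big(|X^i_t-\bar X^i_t|^2+|V^i_t-\bar V^i_t|^2\big)\leq\frac{M_1}{N},\qquad 1\leq i\leq N.
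$$
\end{thm}

Let $H(\nu|\mu)=\int\log(d\nu/d\mu)\,d\nu$ be the relative entropy, equal to $+\infty$ unless $\nu\ll\mu$.

\begin{thm}\label{th:T2}
Assume $(\cA)$ and \eqref{eq:small}. Let all particles start from $(x_0,v_0)$, and let $f^{(N)}_T$ be their joint law at time $T$. There is a constant $\Lambda$, depending only on $\alpha,\alpha',\beta$, such that
\begin{equation}\label{eq:T2}
\cW(\nu,f^{(N)}_T)^2\leq\Lambda\,H(\nu|f^{(N)}_T)
\end{equation}
for all $N$, $T$ and all probability measures $\nu$ on $\rr^{2dN}$. There is also a constant $M_2$, depending only on the coefficients and on $(x_0,v_0)$, such that
$$
\mathbb P\Big[\frac1N\sum_{i=1}^N\varphi(X^i_T,V^i_T)-\int\varphi\,d\mu_\infty\geq r+M_2\Big(\frac1{\sqrt N}+e^{-\lambda T}\Big)\Big]\leq e^{-Nr^2/\Lambda}
$$
for all $r\geq0$ and all $1$-Lipschitz functions $\varphi$ on $\rr^{2d}$.
\end{thm}

Theorem~\ref{th:main} is proved in Section~\ref{sec:long}. Sections~\ref{sec:part} and~\ref{sec:T2} derive Theorems~\ref{th:chaos} and~\ref{th:T2} from the same estimate.

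\section{Long time behaviour of the solutions}\label{sec:long}

We set
$$
\omega=\sqrt\beta,\qquad \tau=\frac\pi\omega,\qquad K=1+\alpha\tau,\qquad
\eps=\frac{\alpha'\tau}{8K^2}=\frac{2\tau\eta_0^2}{\alpha'\beta}=2\lambda\tau,
$$
and we cut time into the half periods $I_k=[k\tau,(k+1)\tau]$, $k\geq0$. Since $\alpha'\tau\leq K$, we have $\eps\leq1/8$. The key estimate is deterministic.

\begin{prop}\label{prop:osc}
Let $x,v:I_k\to\rr^n$ be absolutely continuous and let $a,g\in L^2(I_k,\rr^n)$. Assume that, almost everywhere,
\begin{equation}\label{eq:osc}
\dot x=v,\qquad \dot v=-\beta x-a+g,\qquad a\cdot v\geq\alpha'|v|^2,\qquad |a|\leq\alpha|v|.
\end{equation}
Then the energy $E_t=\beta|x_t|^2+|v_t|^2$ satisfies
\begin{equation}\label{eq:key}
E_{(k+1)\tau}+2\eps\max_{I_k}E\ \leq\ E_{k\tau}+\frac2{\alpha'}\int_{I_k}|g_t|^2dt.
\end{equation}
\end{prop}

\begin{proof}
Write $\|y\|^2=\tau^{-1}\int_{I_k}|y_t|^2dt$. Since $\dot E=2v\cdot(g-a)\leq-\alpha'|v|^2+|g|^2/\alpha'$,
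\begin{equation}\label{eq:diss}
E_{(k+1)\tau}+\alpha'\tau\|v\|^2\leq E_{k\tau}+\frac\tau{\alpha'}\|g\|^2.
\end{equation}
Fix $s\in I_k$. The free oscillator passing through $(x_s,v_s)$ at time $s$ has velocity
$$
v^0_t=v_s\cos\omega(t-s)-\omega x_s\sin\omega(t-s).
$$
Over half a period, $\cos^2$ and $\sin^2$ have mean $1/2$ and $\sin\cos$ has mean $0$, so $\|v^0\|^2=E_s/2$. By variation of constants, $v_t-v^0_t=\int_s^t\cos\big(\omega(t-r)\big)(g_r-a_r)\,dr$, which is at most $\tau\|g-a\|$ in norm. Hence
$$
\sqrt{E_s/2}\ \leq\ \|v\|+\tau\|g-a\|\ \leq\ K\|v\|+\tau\|g\|\ \leq\ K\big(\|v\|+\|g\|/\alpha'\big).
$$
Squaring gives $E_s\leq4K^2\big(\|v\|^2+\|g\|^2/\alpha'^2\big)$, that is,
$$
2\eps E_s\leq\alpha'\tau\|v\|^2+\frac\tau{\alpha'}\|g\|^2 .
$$
Adding this to \eqref{eq:diss} proves \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For a square-integrable random vector $X$ with law $\rho$, let $F(X)=D(X)+C*\rho(X)$. Then
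\begin{equation}\label{eq:lip}
\ee|F(X)-F(\bar X)|^2\leq\eta^2\,\ee|X-\bar X|^2 .
\end{equation}
Indeed, let $(Y,\bar Y)$ be an independent copy of $(X,\bar X)$. The difference of the two convolution terms is the conditional expectation of $C(X-Y)-C(\bar X-\bar Y)$ given $(X,\bar X)$. Its mean square is thus at most $\gamma^2\,\ee|(X-\bar X)-(Y-\bar Y)|^2\leq2\gamma^2\,\ee|X-\bar X|^2$, and \eqref{eq:lip} follows by the triangle inequality in $L^2$.

Now take any coupling of $f_0$ and $\bar f_0$, and let $(X,V)$ and $(\bar X,\bar V)$ be the corresponding solutions of \eqref{eq:sde}, driven by one Brownian motion. The noise cancels in the difference $(x,v)=(X-\bar X,V-\bar V)$, whose paths satisfy \eqref{eq:osc} with
$$
a_t=A(V_t)-A(\bar V_t),\qquad g_t=F(\bar X_t)-F(X_t).
$$
The mean energy $u_t=\ee E_t$ is locally bounded, and $\ee|g_t|^2\leq\eta_0^2u_t/\beta$ by \eqref{eq:lip}. So the last term of \eqref{eq:key} has expectation at most $\eps\sup_{I_k}u$, and
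$$
u_{(k+1)\tau}+\eps\sup_{I_k}u\leq u_{k\tau}.
$$
This gives $u_{k\tau}\leq(1-\eps)^ku_0$ and then, for $t\in I_k$,
$$
u_t\leq\eps^{-1}e^{-\eps k}u_0\leq2\eps^{-1}e^{-2\lambda t}u_0 .
$$
The energy lies between $\min(1,\beta)$ and $\max(1,\beta)$ times $|x|^2+|v|^2$. Taking the infimum over initial couplings, we obtain \eqref{eq:contr} with $M^2=2\max(\beta,1/\beta)/\eps$.

Finally, let $S_t:f_0\mapsto f_t$. For $T$ large, $S_T$ is a strict contraction of the complete space $\cP_2$, so it has a unique fixed point $\mu_\infty$. As $S_t$ commutes with $S_T$, the measure $S_t\mu_\infty$ is also a fixed point, hence equals $\mu_\infty$. Thus $\mu_\infty$ is the unique stationary solution, and the last bound of the theorem is \eqref{eq:contr} with $\bar f_0=\mu_\infty$.
\end{proof}

The next two remarks concern only the size of the constants.

\begin{rem}\label{rem:num}
For $\alpha=\alpha'=\beta=1$, the authors of \cite{BGM} report the range $\gamma+\delta<0.26$, and the rates $1/3$ and $0.27$ for $\gamma+\delta=0$ and $0.1$. Our general constants are smaller here, but in this case one can compare directly with the damped oscillator. Indeed \eqref{eq:osc} forces $|a-v|^2\leq0$, so $\ddot x+\dot x+x=g$. The Green function $G(t)=\frac2{\sqrt3}e^{-t/2}\sin\frac{\sqrt3t}2$ and its derivative are bounded by $\frac2{\sqrt3}e^{-t/2}$. By variation of constants and \eqref{eq:lip}, $\psi_t=e^{t/2}\max(\ee|x_t|^2,\ee|v_t|^2)^{1/2}$ satisfies
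$$
\psi_t\leq c_0\,\psi_0+\frac{2\eta}{\sqrt3}\int_0^t\psi_s\,ds
$$
with a numerical constant $c_0$. Gronwall's lemma gives \eqref{eq:contr} with the rate $\frac12-\frac{2\eta}{\sqrt3}$. Since $\eta\leq\sqrt2(\gamma+\delta)$, this yields the range $\gamma+\delta\leq0.3$ and the rates $1/2$ and $0.33$.
\end{rem}

\begin{rem}\label{rem:opt}
For any $\alpha\geq\alpha'>0$ and $\beta>0$, contraction may fail with $\eta\leq22\,\eta_0$. Identify $\rr^2$ with $\mathbb C$, and take $C=0$ and $A(v)=(\alpha'+ib)v$ with $b=\sqrt{\alpha^2-\alpha'^2}$. Let $\xi>0$ solve $\xi^2+b\xi=\beta$. If $D(x)=-i\alpha'\xi x$, then $x_t=e^{i\xi t}$ is a difference of coupled solutions. If $D(x)=-\beta x$, so is $x_t=1$. In both cases $\cW(f_t,\bar f_t)\geq1$ for all $t$. The smaller of the two values of $\delta$ is at most $\alpha'\beta/\max(\sqrt\beta,b,\alpha')\leq4(1+\pi\sqrt2)\,\eta_0$.
\end{rem}

\section{Approximation by the particle system}\label{sec:part}

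Let $F^N:\rr^{dN}\to\rr^{dN}$ have components
$$
F^N_i(x)=D(x^i)+\frac1N\sum_{j=1}^NC(x^i-x^j).
$$
This map is $\eta$-Lipschitz for the Euclidean norm: that is \eqref{eq:lip} on the probability space $\{1,\dots,N\}$ with the uniform measure. Both results on particles follow from the response of \eqref{eq:osc} to an additional force $h$.

\begin{lem}\label{lem:forced}
Let $(x,v)$ be a process starting from $0$, with locally bounded second moments, whose paths satisfy the assumptions of Proposition~\ref{prop:osc} on every $I_k$. Suppose that $|g_t-h_t|\leq\eta_0|x_t|$ for a process $h$. Then
$$
\sup_{t\geq0}\ee\big(|x_t|^2+|v_t|^2\big)\leq L\,\sup_{k\geq0}\int_{I_k}\ee|h_t|^2dt,\qquad L=\frac{30}{\alpha'\eps^2\min(1,\beta)}.
$$
\end{lem}

\begin{proof}
Let $u_t=\ee E_t$ and $m=\frac6{\alpha'}\sup_k\int_{I_k}\ee|h_t|^2dt$. Since $|g|^2\leq\frac32\eta_0^2|x|^2+3|h|^2$, taking expectations in \eqref{eq:key} gives
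$$
u_{(k+1)\tau}+\frac\eps2\sup_{I_k}u\leq u_{k\tau}+m.
$$
By induction $u_{k\tau}\leq2m/\eps$ for all $k$. The same inequality then gives $\sup_{I_k}u\leq5m/\eps^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:chaos}]
By Theorem~\ref{th:main}, $\cW(f_t,\mu_\infty)\leq M\,\cW(f_0,\mu_\infty)$. Hence $m_2=\sup_t\int|x|^2df_t$ is bounded in terms of the coefficients and the second moment of $f_0$.

The vectors $x=(X^i-\bar X^i)_i$ and $v=(V^i-\bar V^i)_i$ start from $0$. They satisfy \eqref{eq:osc} in $\rr^{dN}$ with $a=(A(V^i)-A(\bar V^i))_i$ and $g=F^N(\bar X)-F^N(X)+h$, where
$$
h^i_t=\frac1N\sum_{j=1}^N\zeta^{ij}_t,\qquad
\zeta^{ij}_t=\int\big(C(\bar X^i_t-y)-C(\bar X^i_t-\bar X^j_t)\big)\,\rho[f_t](dy).
$$
We bound $h$ by the usual orthogonality argument \cite{Sznitman}. For all $i$ and $j$,
$$
\ee|\zeta^{ij}_t|^2\leq\gamma^2\,\ee\int|\bar X^j_t-y|^2\rho[f_t](dy)\leq2\gamma^2m_2 .
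$$
If $j\neq l$, one of these two indices, say $j$, differs from $i$. Given all the positions other than $\bar X^j_t$, the vector $\zeta^{il}_t$ is fixed and $\zeta^{ij}_t$ is centred, so $\ee\,\zeta^{ij}_t\cdot\zeta^{il}_t=0$. Therefore $\ee|h^i_t|^2\leq2\gamma^2m_2/N$ and $\ee|h_t|^2\leq2\gamma^2m_2$. Lemma~\ref{lem:forced} yields
$$
\sum_{i=1}^N\ee\big(|X^i_t-\bar X^i_t|^2+|V^i_t-\bar V^i_t|^2\big)\leq M_1:=2L\tau\gamma^2m_2,
$$
and the $N$ terms of this sum are equal by exchangeability.
\end{proof}

\section{Transportation and deviation inequalities}\label{sec:T2}

Lemma~\ref{lem:forced} also shows that the particles depend on the noise in a Lipschitz way. A transportation inequality for the noise can then be pushed forward, as in \cite[Section 5]{DGW} and \cite{Riedel}. We use two standard results.

\begin{itemize}
\item[(a)] (Talagrand's inequality on Wiener space; \cite{FU}, \cite[Section 5.1]{DGW}.) Let $P$ be the Wiener measure on continuous paths $[0,T]\to\rr^n$ starting from $0$. Set $|w|_{\rm CM}^2=\int_0^T|\dot w_t|^2dt$ if $w$ is absolutely continuous, and $+\infty$ otherwise. Every probability measure $Q$ on this space satisfies $\inf\ee|w-\bar w|_{\rm CM}^2\leq2H(Q|P)$, where the infimum runs over couplings $(w,\bar w)$ of $Q$ and $P$.
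\item[(b)] (Bobkov and G\"otze \cite{BG}.) If $\cW(\nu,\mu)^2\leq\Lambda H(\nu|\mu)$ for all $\nu$, then $\mu\big(\Psi-\int\Psi\,d\mu\geq r\big)\leq e^{-r^2/(\Lambda\ell^2)}$ for every $\ell$-Lipschitz function $\Psi$ and every $r\geq0$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{th:T2}]
The noise in \eqref{eq:sys} is additive and the drift is Lipschitz. So the integral form of \eqref{eq:sys} has a unique solution for every continuous path $w$ in place of $(W^i)_i$. Its value $\Phi(w)\in\rr^{2dN}$ at time $T$ is continuous in $w$, and $\Phi$ maps $P$ to $f^{(N)}_T$.

Let $|w-\bar w|_{\rm CM}<\infty$, and extend both paths by constants after time $T$. The difference of the two solutions starts from $0$ and satisfies \eqref{eq:osc} with $g=F^N(\bar X)-F^N(X)+h$, where $h=\sqrt2\,\frac d{dt}(w-\bar w)$. Lemma~\ref{lem:forced}, applied to this deterministic path, gives
$$
|\Phi(w)-\Phi(\bar w)|^2\leq2L\,|w-\bar w|_{\rm CM}^2 .
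$$
Given $\nu\ll f^{(N)}_T$, let $Q$ have density $(d\nu/df^{(N)}_T)\circ\Phi$ with respect to $P$. Then $\Phi$ maps $Q$ to $\nu$, and $H(Q|P)=H(\nu|f^{(N)}_T)$. Thus (a) gives \eqref{eq:T2} with $\Lambda=4L$.

The function $\Psi=\frac1N\sum_i\varphi(x^i,v^i)$ is $N^{-1/2}$-Lipschitz. By Theorems~\ref{th:chaos} and~\ref{th:main} with $f_0=\delta_{(x_0,v_0)}$,
$$
\int\Psi\,df^{(N)}_T\leq\int\varphi\,df_T+\sqrt{\frac{M_1}N}\leq\int\varphi\,d\mu_\infty+Me^{-\lambda T}\,\cW(f_0,\mu_\infty)+\sqrt{\frac{M_1}N}.
$$
The deviation bound now follows from (b), with $M_2=\max\big(\sqrt{M_1},\,M\,\cW(f_0,\mu_\infty)\big)$.
\end{proof}

\end{document}
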